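\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ev}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{Exact High-Dimensional Recovery of Directed Gaussian Graphical Models from Independently Varying Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
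\maketitle

\begin{abstract}
We study the joint estimation of related Gaussian directed acyclic graph (DAG) models on $p$ variables, observed in $K$ environments. All edge weights and noise variances may change between environments. We assume that the mechanisms of different variables change independently, according to unknown laws. We prove that under boundedness and non-degeneracy conditions the causal orderings are the only orderings with this independence property. The DAG itself is therefore identifiable, without any form of faithfulness. We then give a polynomial-time estimator that recovers the DAG exactly from $K=O(\beta^{-4}\log p)$ environments, where $\beta$ is the smallest root mean square edge weight. The number of samples it needs per environment does not depend on $p$. This number of environments is optimal in both $\beta$ and $p$, even for estimators that know every covariance matrix exactly. The guarantees extend to random interventions with unknown targets, and to data in which the environment of each sample is not recorded.
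\end{abstract}

\section{Introduction}

Directed acyclic graph (DAG) models are a standard language for causal relations, for instance among the genes of a regulatory network. In such applications the number $p$ of variables is often far larger than the number $n$ of samples, and one wants to know which variables are direct causes of which.

A single Gaussian distribution answers this question only in part. In general it determines at best a Markov equivalence class of DAGs. High-dimensional guarantees for the PC algorithm and for greedy equivalence search rely on strong faithfulness \cite{KB,NHM}, which is a restrictive assumption \cite{URBY}. The $\ell_0$-penalized likelihood estimator uses instead a beta-min condition over all orderings of the variables \cite{GB}, and it requires a combinatorial search.

Data often come from several related environments, such as tissues, patients or perturbation experiments. Wang, Segarra and Uhler \cite{WSU} proposed to estimate the corresponding DAGs jointly, assuming that they share an ordering. They proved a Frobenius error bound that scales with the total sample size. The bound is relative to an estimated ordering that need not be causal, and their tractable algorithm, jointGES, has no high-dimensional guarantee. Chen et al.\ \cite{Chen} recover the ordering when noise variances are equal. Chang and Taskin \cite{CT} show that differences between the graphs can rule out orderings. Their criterion assumes faithfulness, and it yields only the equivalence class when the graphs coincide.

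Other work orients edges by using the way in which parameters change. A few environments can suffice if part of the model is invariant \cite{PBM,RHPM,GSKZ,ML}. When everything changes, the usual principle is that causal mechanisms change \emph{independently} of one another. It underlies the methods of Ghassami et al.\ \cite{GKHZ} for linear models, of Huang et al.\ \cite{Huang}, and of Guo et al.\ \cite{Guo}, and it is combined with sparsity of the changes by Perry et al.\ \cite{Perry}. These approaches need a wrong factorization to exhibit dependence, and they obtain this from a faithfulness or genericity assumption on the changes. Some assumption is needed, since a Wishart precision matrix has independent mechanisms in every ordering \cite{GH}. To our knowledge, it has not been known how much data the principle requires in high dimensions, or whether it can be exploited in polynomial time.

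In this paper we answer these questions for linear Gaussian models. We first show that dependence in a wrong ordering need not be assumed: it follows from boundedness and non-degeneracy of the true mechanisms (Theorem~\ref{thm:id}). Our main result is a finite-sample version of this fact (Theorem~\ref{thm:main}). For edge weights of constant order, it states that
\begin{center}
\emph{$O(\log p)$ environments with $O(1)$ samples each determine the causal DAG,\\ and the DAG can be computed in polynomial time.}
\end{center}
Every one of the environments may be unfaithful. The number of environments is optimal in the dimension and in the edge strength (Theorem~\ref{thm:low}). The main technical idea is to reweight the environments exponentially. The reweighting preserves the independence that holds at a sink, and at any other node it exposes a covariance of guaranteed size.

The paper is organized as follows. Section~\ref{sec:prelim} introduces the model. Section~\ref{sec:method} presents the identifiability result and the estimator. Section~\ref{sec:theory} contains the consistency guarantees and lower bounds. Section~\ref{sec:ext} treats interventions and unlabeled samples, and Section~\ref{sec:disc} concludes. Proofs are given in the Appendix.

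\section{Preliminaries}\label{sec:prelim}

We fix notation for a single model in Section~\ref{ss:sem}, recall the guarantee of \cite{WSU} in Section~\ref{ss:l0}, and describe the collection of models in Section~\ref{ss:coll}.

\subsection{Directed acyclic graphs and linear structural equation models}\label{ss:sem}

A linear structural equation model (SEM) on $[p]=\{1,\dots,p\}$, $p\ge2$, has the form
\[
X=A^TX+\epsilon,\qquad \epsilon\sim\mathcal N(0,\Omega),\qquad \Omega=\operatorname{diag}(\omega_1,\dots,\omega_p),
\]
where the support of $A$ is a DAG and all $\omega_j>0$. We write $\tau_j=1/\omega_j$ and call $(A_{\cdot j},\omega_j)$ the \emph{mechanism} of node $j$. The covariance matrix is $\Sigma$, and the precision matrix is $\Theta=(I-A)\Omega^{-1}(I-A)^T$.

For a permutation $\pi$, regressing each variable on its predecessors gives another representation $(A_\pi,\Omega_\pi)$ of $\Sigma$. It equals $(A,\Omega)$ when $\pi$ is consistent with the DAG, that is, when parents precede their children.

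A set $W$ of nodes is \emph{ancestral} if it contains the parents of its members. A node $j\in W$ is a \emph{sink of $W$} if it has no child in $W$. The \emph{Markov blanket} of a node consists of its parents, its children and the other parents of its children. For disjoint sets $B$ and $S$ we write $\Psi_{B|S}$ for the conditional covariance matrix of $X_B$ given $X_S$.

\subsection{Joint $\ell_0$-penalized maximum likelihood estimation}\label{ss:l0}

Suppose that $n$ samples are divided equally among $K=o(\log p)$ SEMs with a common ordering, and let $\G_0$ be the union of their graphs. The estimator of \cite{WSU} maximizes the likelihood with a penalty on the size of the union. Assume $|\G_0|\ge p$, together with regularity, overlap and beta-min conditions over all permutations. The estimator then returns a permutation $\hat\pi$ and matrices $\hat A^{(k)}$ such that, with high probability,
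\begin{equation}\label{eq:wsu}
\frac1K\sum_{k=1}^K\|\hat A^{(k)}-A^{(k)}_{\hat\pi}\|_F^2=O\Big(\frac{|\G_0|\log p}{n}\Big).
\end{equation}
The matrices $A^{(k)}_{\hat\pi}$ have a causal interpretation only if $\hat\pi$ is consistent with $\G_0$. Our aim is to recover $\G_0$ itself.

\subsection{Collections of DAGs with independent mechanisms}\label{ss:coll}

Let $(A,\Omega)$ be a \emph{random} SEM with an unknown law, and let $(A^{(k)},\Omega^{(k)})$, $k\in[K]$, be independent copies of it. Given these parameters, we observe $m$ independent samples from each environment. They form the rows of a matrix $\hat X^{(k)}$, and $n=Km$. If group sizes differ, $m$ may be taken to be the smallest one.

The graph of environment $k$ is the support $\G^{(k)}$ of $A^{(k)}$. The target is the union graph
\[
\G_0=\{(i,j):\PP(A_{ij}\ne0)>0\}.
\]
Graphical terms refer to $\G_0$. Quantities such as $\Sigma$ and $\Psi_{B|S}$ are now random. The symbols $\E$, $\Var$ and $\Cov$ refer to variation across environments, unless they are applied to $X$.

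We say that the \emph{mechanisms are independent} if the $p$ pairs $(A_{\cdot j},\omega_j)$ are mutually independent. The coordinates within a mechanism may be arbitrarily dependent. No densities are assumed, so weights may be constant and edges may switch on and off. The shared part of the simulation design in \cite{WSU} has independent mechanisms in this sense.

A common ordering is then automatic. The edges of a directed cycle belong to different mechanisms, so a cycle in $\G_0$ would occur in $A$ with positive probability.

\section{Joint estimation by sink removal}\label{sec:method}

We first characterize sinks in terms of the law of $\Sigma$. We then turn this characterization into an estimator.

\subsection{Identifiability of the DAG}

Let $W$ be ancestral and let $j\ne c$ be nodes of $W$. Define $U,Z,H,R$ by
\begin{equation}\label{eq:block}
\begin{pmatrix}U&Z\\Z&H\end{pmatrix}=\Psi_{\{j,c\}\,|\,W\setminus\{j,c\}}^{-1},\qquad R=H-\frac{Z^2}{U}.
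\end{equation}
This matrix is the $\{j,c\}$ block of the precision matrix of $X_W$, with $U$ in position $(j,j)$. The variable $R$ is the diagonal precision of $c$ after $j$ has been marginalized out.

\begin{theorem}\label{thm:id}
Suppose that the mechanisms are independent and that each $\omega_j$ is bounded above by a constant. Suppose also that for every edge $(j,c)\in\G_0$, either $\omega_j$ is not almost surely constant, or there is no $t>0$ for which $\omega_c+tA_{jc}^2$ is almost surely constant. Then:
\begin{enumerate}
\item[(a)] A node $j$ of an ancestral set $W$ is a sink of $W$ if and only if $R$ is independent of $(U,Z)$ for every $c\in W\setminus\{j\}$.
\item[(b)] The mechanisms of $(A_\pi,\Omega_\pi)$ are independent if and only if $\pi$ is consistent with $\G_0$.
\end{enumerate}
In particular, the law of $\Sigma$ determines $\G_0$.
\end{theorem}

The proof is given in Appendix~\ref{app:id}. The theorem concerns covariance matrices only, so it does not use Gaussianity of the noise.

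Non-degeneracy cannot be dropped. For the graph $1\to2$, suppose that both $\omega_1$ and $\Sigma_{22}=\omega_2+\omega_1A_{12}^2$ are constant. Then the reversed model also has independent mechanisms. Boundedness cannot be dropped either.

\begin{example}\label{ex:MY}
Let $p=2$, $N>0$ and $\Theta_{12}=-1$. Let $(\Theta_{11},\Theta_{22})=(x,y)$ have density proportional to $(xy-1)^Ne^{-N(x+y)}$ on $\{x,y>0,\ xy>1\}$. For the ordering $1\to2$ we have $\tau_1=x-1/y$, $\tau_2=y$ and $A_{12}=1/\tau_2$. The density of $(\tau_1,\tau_2)$ is proportional to
\begin{equation}\label{eq:MY}
\big(\tau_1e^{-\tau_1}\big)^N\big(\tau_2e^{-\tau_2-1/\tau_2}\big)^N .
\end{equation}
So the mechanisms are independent. By symmetry they are also independent for $2\to1$.
\end{example}

This example is the Matsumoto--Yor property \cite{MY}. The independence in Theorem~\ref{thm:id}(a) is of the kind that characterizes gamma and generalized inverse Gaussian laws \cite{LW} and Wishart laws \cite{GH}. Our proof reduces an arbitrary DAG to the two-variable situation of those papers, and then uses a direct argument about supports.

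\subsection{The estimator}

Qualitative dependence does not suffice for a finite-sample guarantee. We need a short list of moments, one of which is certain to detect it.

The construction uses constants $\kappa\ge1$ and $\sigma,\beta\in(0,1]$, which are specified in Section~\ref{sec:theory}. Put
\[
L=\lceil12\kappa^{12}\sigma^{-4}\rceil,\qquad \gamma=\frac{\sigma^2e^{-2L}}{4\kappa^{10}},\qquad w_\ell=\exp\{\ell(H/\kappa-1)\}.
\]
For $\ell\in\{0,\dots,L-1\}$ and $F\in\{U,\ Z^2,\ Z^2/U\}$ define
\begin{equation}\label{eq:Gamma}
\Gamma^W_{jc}(\ell,F)=\E[w_\ell]\,\E[w_\ell RF]-\E[w_\ell R]\,\E[w_\ell F].
\end{equation}
Up to a positive factor, this is the covariance of $R$ and $F$ when the environments are weighted by $w_\ell$.

Since $H=R+Z^2/U$, the weight is a function of $R$ times a function of $(U,Z)$. At a sink it therefore preserves independence, and \eqref{eq:Gamma} vanishes. If $j$ is not a sink, take $c$ to be its last child. A suitable weight then makes the noise variance of $c$ almost constant, while leaving the law of the mechanism of $j$ unchanged. This destroys the balance that makes Example~\ref{ex:MY} reversible.

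It remains to estimate \eqref{eq:block} when $m\ll p$. We select a small conditioning set jointly for all environments. Let $P_S^{(k)}$ be the orthogonal projection onto the span of the columns $\hat X^{(k)}_S$, and put
\[
\hat\Psi^{(k)}_{B|S}=\frac{\hat X_B^{(k)T}(I-P_S^{(k)})\hat X_B^{(k)}}{m-|S|}.
\]

\begin{algo}\label{alg}
The input consists of the data, the constants $\kappa,\sigma,\beta$ and a step count $s$. Start with $W=[p]$ and the empty graph $\hat\G$. Repeat the following steps until $W$ is empty.
\begin{enumerate}
\item For each two-element set $B\subseteq W$, start from $S=\emptyset$. Add to $S$ the node $i\in W\setminus(B\cup S)$ that minimizes $\sum_k\tr\hat\Psi^{(k)}_{B|S\cup\{i\}}$. Do this $s$ times, or until no node is left. Let $\tilde\Psi^{(k)}_B$ be $\hat\Psi^{(k)}_{B|S}$ with its eigenvalues clipped to $[1/\kappa,2\kappa]$.
\item For each ordered pair $(j,c)$, compute $U,Z,H,R$ from $\tilde\Psi^{(k)}_{\{j,c\}}$ as in \eqref{eq:block}. Form $\hat\Gamma^W_{jc}(\ell,F)$ by replacing the expectations in \eqref{eq:Gamma} with averages over $k$.
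\item Declare $j$ a sink if $|\hat\Gamma^W_{jc}(\ell,F)|<\gamma\beta^2/2$ for all $c$, $\ell$ and $F$. For each declared sink $j$, add $c\to j$ to $\hat\G$ whenever the average of $Z^2$ for the pair $(j,c)$ exceeds $\beta^2/(2\kappa^2)$.
\item Remove all declared sinks from $W$. If there are none, stop.
\end{enumerate}
\end{algo}

The algorithm takes $O(p^4s^2Km+p^3KL)$ arithmetic operations. Removing sinks with the help of the precision matrix is familiar from models with restrictions on the noise variances \cite{GHon}. What is new here is the criterion \eqref{eq:Gamma}.

\section{Consistency guarantees}\label{sec:theory}

Our main result is Theorem~\ref{thm:main}. We discuss its conditions in Section~\ref{ss:cond} and give lower bounds in Section~\ref{ss:low}.

\subsection{Exact recovery in high dimensions}

\begin{condition}\label{c1}
The mechanisms are independent.
\end{condition}

\begin{condition}\label{c2}
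Almost surely, $\max_j\Sigma_{jj}\le\kappa$ and $\Lambda_{\min}(\Sigma)\ge1/\kappa$, where $\Lambda_{\min}$ denotes the smallest eigenvalue.
\end{condition}

\begin{condition}\label{c3}
Every edge $(j,c)\in\G_0$ satisfies $\E A_{jc}^2\ge\beta^2$.
\end{condition}

\begin{condition}\label{c4}
For every edge $(j,c)\in\G_0$, either $\Var(\tau_j)\ge\sigma^2$, or $\Var(A_{jc}^2\mid\omega_c)\ge\sigma^2$ almost surely.
\end{condition}

Let $D\ge1$ be a known upper bound on the sizes of the Markov blankets in $\G_0$. Conditions~\ref{c2} and~\ref{c3} imply that $2\kappa^4\beta^{-4}$ is always such a bound (Lemma~\ref{lem:bounds}). We therefore take $D\le2\kappa^4\beta^{-4}$.

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{c1}--\ref{c4} and let $\delta\in(0,1)$. There is a constant $C$, depending only on $\kappa$ and $\sigma$, with the following property. If
\begin{equation}\label{eq:main}
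K\ge C\beta^{-4}\log(p/\delta)\qquad\text{and}\qquad m\ge CD^2\beta^{-4}\log(2/\beta),
\end{equation}
then Algorithm~\ref{alg}, run with the step count $s\le CD\log(2/\beta)$ given in \eqref{eq:tuning}, returns $\hat\G=\G_0$ with probability at least $1-\delta$.
\end{theorem}

The proof is given in Appendix~\ref{app:main}. The probability is over both the environments and the samples.

For fixed $\kappa,\sigma,\beta$ and $\delta$, the total sample size is $O(\log p)$ and $m$ is bounded. The data from a single environment are then far too few to estimate its graph. The dependence on $1/\beta$ and $D$ is polynomial, in the running time as well as in the sample size. Degrees may therefore grow with $p$.

Once $\G_0$ is known, the individual models can be estimated by least squares. Let $\hat A^{(k)}$ be obtained by regressing each variable on its parents in $\hat\G$, using the data of environment $k$.

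\begin{corollary}\label{cor:ind}
Under the assumptions of Theorem~\ref{thm:main}, each of the following holds with probability at least $1-2\delta$.
\begin{enumerate}
\item[(a)] $K^{-1}\sum_k\|\hat A^{(k)}-A^{(k)}\|_F^2\le2\kappa^2|\G_0|/(\delta m)$.
\item[(b)] Suppose that the nonzero entries of $A$ have modulus at least $b\in(0,1]$ almost surely, and that $m\ge Cb^{-2}\log(pK/\delta)$. Then thresholding $\hat A^{(k)}$ at $b/2$ recovers $\G^{(k)}$ for all $k$.
\end{enumerate}
\end{corollary}

When $K\asymp\log p$, the bound in (a) has the same order as \eqref{eq:wsu}. It now refers to the true causal coefficients, and it is attained in polynomial time.

\subsection{Conditions for Theorem~\ref{thm:main}}\label{ss:cond}

Condition~\ref{c1} is the substantive modeling assumption, and it has no counterpart in \cite{WSU}. Condition~\ref{c2} corresponds to Conditions~4.2 and~4.3 of that paper. For example, it holds with $\kappa=8$ if $\omega_j\in[1,2]$ and all rows and columns of $A$ have $\ell_1$-norm at most $1/2$.

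Condition~\ref{c3} involves only the true edges, and no other permutation. An edge may be absent from many environments, and its weight may have mean zero. However, \eqref{eq:main} does not cover an edge that occurs in only about one of the $K$ environments. Condition~\ref{c4} asks for some variation at each edge, either in the noise of the parent or in the magnitude of the weight.

None of the conditions excludes cancellation between paths.

\begin{example}
Take the complete DAG on $1,2,3$ with constant weights $A_{12}=A_{23}=1/2$ and $A_{13}=-1/4$. Let the noise variances be independent and uniform on $[1,2]$. Then $X_1$ and $X_3$ are independent in every environment. Every environment is therefore represented exactly by the sparser graph $1\to2\leftarrow3$, which a sparsity penalty prefers. Conditions~\ref{c1}--\ref{c4} hold nonetheless, and Algorithm~\ref{alg} recovers the complete DAG with its correct orientation.
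\end{example}

\begin{remark}[Size of the constant]
The proof gives $C\le\exp(C_0\kappa^{12}\sigma^{-4})$ for an absolute constant $C_0$. This worst-case bound is very large, and we have not optimized the exponents. The theorem is a statement about scaling in $p$, $\beta$ and $D$, and its tuning constants are not meant for practical use. Theorem~\ref{thm:low}(b) shows that exponential growth in $1/\sigma$ is unavoidable.
\end{remark}

\subsection{Optimality of the number of environments}\label{ss:low}

\begin{theorem}\label{thm:low}
Consider any estimator of $\G_0$, possibly one that is given the skeleton of $\G_0$ and the exact matrices $\Sigma^{(1)},\dots,\Sigma^{(K)}$.
\begin{enumerate}
\item[(a)] Let $\kappa=3$, $\sigma=1/6$, $\beta\le1/6$ and $K\le\beta^{-4}(\log p)/2600$. There is a model satisfying Conditions~\ref{c1}--\ref{c4}, with Markov blankets of size at most one, for which the estimator is correct with probability at most $\exp(-\sqrt p/12)$.
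\item[(b)] There are absolute constants $c_0,\sigma_0>0$ with the following property. Let $p=2$, $\kappa=10$, $\beta=1/2$, $\sigma\le\sigma_0$ and $K\le\exp(c_0/\sigma^2)$. There is a model satisfying Conditions~\ref{c1}--\ref{c4} for which the estimator errs with probability at least $1/4$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:low}. Fix $\kappa\ge3$ and $\sigma\le1/6$. Theorems~\ref{thm:main} and~\ref{thm:low} then show that, for $\beta\le1/6$, the minimax number of environments is
\[
K\asymp\beta^{-4}\log p .
\]
Additional samples within environments cannot lower it. In particular, in the regime $K=o(\log p)$ studied in \cite{WSU}, no method recovers a causal ordering uniformly over our model class, even for constant $\beta$.

\section{Extensions to interventions and unlabeled data}\label{sec:ext}

We first consider perturbation experiments. Fix a baseline SEM with graph $\G_0$, whose nonzero weights have modulus at least $b\in(0,1]$. In each experiment, every node is targeted independently with probability $q\in(0,1)$. A targeted node receives a new mechanism with no additional parents, drawn independently from a law that may depend on the node. The targets are not observed.

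\begin{corollary}\label{cor:int}
Suppose that the resulting models satisfy Condition~\ref{c2}. Suppose also that either every intervention changes the noise precision of its target by at least $b$, or every intervention removes the incoming edges of its target and preserves its noise variance. Then Theorem~\ref{thm:main} applies with $\beta^2=(1-q)b^2$ and $\sigma^2=q(1-q)b^4$.
\end{corollary}

For fixed $b$, $q$ and $\kappa$, it therefore suffices to perform $O(\log p)$ experiments with unknown targets and $O(1)$ samples each. Logarithmically many experiments are known to suffice for identification with chosen targets \cite{EGS}. Lee et al.\ \cite{LJA} obtain finite-sample guarantees from logarithmically many unknown multi-node interventions in a linear latent model. The point of Corollary~\ref{cor:int} is the bounded sample size per experiment.

Next we consider the problem, raised in \cite[Section~7]{WSU}, in which it is unknown which environment produced each sample. In high dimensions the labels can be recovered first. For two samples $x,y\in\mathbb R^p$ put
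\[
d(x,y)=\sum_{j=1}^p\big(e^{-x_j^2/2}-e^{-y_j^2/2}\big)^2 .
\]
Sort the $\binom n2$ pairwise values of $d$ and cut the list at its largest gap. Link the pairs that lie below the cut.

\begin{theorem}\label{thm:lab}
Assume Conditions~\ref{c1} and~\ref{c2}, that $\|\Sigma\|_{\rm op}\le\kappa$ almost surely, and that $K,m\ge2$. Let $h=\sum_j\Var(\Sigma_{jj})$. With probability at least $1-2n^2\exp(-c_1h^2/p)$, two samples are linked if and only if they come from the same environment. Here $c_1>0$ depends only on $\kappa$.
\end{theorem}

Suppose, for example, that each $\omega_j$ is independent of $A_{\cdot j}$ and that $\Var(\tau_j)\ge\sigma^2$. Then $\Var(\Sigma_{jj})\ge\Var(\omega_j)\ge\sigma^2/\kappa^4$, so $h$ is of order $p$. For constant $\beta$, Theorems~\ref{thm:main} and~\ref{thm:lab} together recover $\G_0$ from $O(\log p)$ unlabeled samples in polynomial time.

\section{Discussion}\label{sec:disc}

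We have shown that independent variation of bounded mechanisms identifies a linear Gaussian DAG, with no faithfulness assumption on the distributions or on their changes. We have also determined, in terms of dimension and edge strength, how many environments this takes. In this setting joint estimation does more than reduce estimation error: it orients every edge, using groups of samples whose size does not grow with $p$.

The results are theoretical, and several questions remain open. These include: i) the optimal dependence of $m$ on $\beta$ and $D$; ii) whether the dependence on $\kappa$ can be made polynomial for bounded noise variances and fixed $\sigma$, which matters for hubs with many strong edges; iii) a data-driven calibration of the test in Step~3; and iv) latent confounders.

\appendix
\section{Proofs}

We begin with an outline. Appendix~\ref{app:alg} shows that, for a node and its last child, the block \eqref{eq:block} is built from three independent pieces. No paths can cancel in this block, which is why faithfulness plays no role. Appendix~\ref{app:id} deduces identifiability, and Appendix~\ref{app:gap} makes it quantitative. Appendix~\ref{app:ev} controls the two sources of randomness, and Appendix~\ref{app:main} proves the main theorem. The last two sections prove the lower bounds and the extensions.

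We use the inequalities of Hoeffding, Bernstein and McDiarmid and Gaussian concentration in their standard forms \cite{BLM}. We also use an elementary fact. If $f'\ge b\ge0$ on an interval containing the support of a bounded variable $Y$, then
\begin{equation}\label{eq:mono}
\Cov(f(Y),Y)\ge b\Var Y,\qquad \Var f(Y)\ge b^2\Var Y .
\end{equation}
Both bounds follow from $\Cov(f(Y),g(Y))=\frac12\E[(f(Y)-f(Y'))(g(Y)-g(Y'))]$, where $Y'$ is an independent copy of $Y$.

\subsection{Precision matrices of ancestral sets}\label{app:alg}

If $W$ is ancestral, then $X_W$ is itself an SEM. Its precision matrix is
\begin{equation}\label{eq:ThetaW}
\Theta^W=\sum_{e\in W}\tau_ev_ev_e^T,\qquad (v_e)_i=\mathbf 1\{i=e\}-A_{ie}\quad(i\in W).
\end{equation}
Fix a permutation consistent with $\G_0$, and write $\ch(j)$ for the set of children of $j$ in $W$.

\begin{lemma}\label{lem:struct}
Suppose that the mechanisms are independent, $W$ is ancestral and $j\in W$.
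\begin{enumerate}
\item[(a)] If $j$ is a sink of $W$, then for every $c\in W\setminus\{j\}$ we have $U=\tau_j$ and $Z=-A_{cj}\tau_j$, and $R$ is independent of $(U,Z)$.
\item[(b)] Otherwise let $c$ be the last element of $\ch(j)$, and write $a=A_{jc}$, $\tau=\tau_c$ and $\omega=\omega_c$. Then
\[
Z=-a\tau,\qquad U=T+Z^2\omega,\qquad H=Y+\tau,\qquad R=Y+R_0,
\]
where
\[
R_0=\tau-\frac{Z^2}{U}=\frac1{\omega+a^2/T}.
\]
Here $T$, $Y$ and $(a,\tau)$ are mutually independent and $Y\ge0$. Moreover, $T$ is the sum of $\tau_j$ and an independent nonnegative variable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the term $e=j$ of \eqref{eq:ThetaW} contributes to row $j$. This gives $U$ and $Z$. Also $R=\Theta^{W\setminus\{j\}}_{cc}$, which depends only on mechanisms other than that of $j$.

(b) The children of $c$ come after $c$, so $\ch(j)\cap\ch(c)=\emptyset$. Since also $A_{cj}=0$, \eqref{eq:ThetaW} gives the stated formulas with
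\[
T=\tau_j+\sum_{e\in\ch(j)\setminus\{c\}}A_{je}^2\tau_e,\qquad Y=\sum_{e\in\ch(c)}A_{ce}^2\tau_e .
\]
The variables $T$, $Y$ and $(a,\tau)$ depend on disjoint sets of mechanisms.
\end{proof}

\begin{lemma}\label{lem:bounds}
Under Condition~\ref{c2}, the variables $\tau_j,\omega_j,U,H,T$ lie in $[1/\kappa,\kappa]$, and $0<R_0\le\kappa$. For $|B|=2$, the eigenvalues of $\Psi_{B|S}$ lie in $[1/\kappa,2\kappa]$. If Condition~\ref{c3} also holds, every Markov blanket has at most $2\kappa^4\beta^{-4}$ elements.
\end{lemma}

\begin{proof}
Every conditional covariance matrix of $X$ has smallest eigenvalue at least $1/\kappa$ and diagonal entries at most $\kappa$. This gives the bounds on $\omega_j$, $\tau_j$, $U$, $H$ and $\Psi_{B|S}$. Furthermore, $\tau_j\le T\le U$ and $0<R_0\le\tau$.

For the last claim, note that $\kappa\ge\Sigma_{jj}\ge A_{\cdot j}^T\Sigma A_{\cdot j}\ge\kappa^{-1}\sum_iA_{ij}^2$ and $\kappa\ge\Theta_{jj}\ge\kappa^{-1}\sum_cA_{jc}^2$. Taking expectations shows that in-degrees and out-degrees are at most $x=\kappa^2/\beta^2\ge1$. A blanket then has at most $2x+x(x-1)\le2x^2$ elements.
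\end{proof}

\subsection{Proof of Theorem~\ref{thm:id}}\label{app:id}

(a) Lemma~\ref{lem:struct}(a) gives one direction. For the other, suppose that $j$ is not a sink and take $c$ as in Lemma~\ref{lem:struct}(b). Assume, for a contradiction, that $R$ is independent of $(U,Z)$.

The variable $Y$ is independent of $(R_0,U,Z)$. So for $\lambda\ge0$ and bounded measurable $\varphi$,
\[
\E[e^{-\lambda Y}]\,\E[e^{-\lambda R_0}\varphi(U,Z)]=\E[e^{-\lambda Y}]\,\E[e^{-\lambda R_0}]\,\E[\varphi(U,Z)] .
\]
By uniqueness of Laplace transforms, $R_0$ is independent of $(U,Z)$. Recall also that $\PP(Z\ne0)>0$.

\emph{Case 1: $T$ is not constant.} Choose points $t_1<t_2$ in the support of $T$. They are positive because $\omega_j$ is bounded above. For almost every $z\ne0$, the following hold conditionally on $Z=z$:
\begin{itemize}
\item $T$ has its original law and is independent of $\tau$;
\item $R_0$ is independent of $U$;
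\item the smallest point $x$ in the support of $\tau$ is positive.
\end{itemize}
Fix such a $z$. All supports below refer to this conditional law. By the first property, $u_i=t_i+z^2/x$ lies in the support of $U$ for $i=1,2$, and $r_1=x-z^2/u_1$ lies in the support of $R_0$. By the second, $(r_1,u_2)$ lies in the support of $(R_0,U)$. Hence the support of $\tau=R_0+z^2/U$ contains
\[
x-\frac{z^2}{u_1}+\frac{z^2}{u_2}<x ,
\]
a contradiction.

\emph{Case 2: $T=1/t$ is constant.} Then $\tau_j$ is constant, since it is an independent summand of $T$. On the event $\{Z\ne0\}$ we have $\tau=Z^2/(U-T)$, so $R_0$ is a function of $(U,Z)$ there. Conditionally on this event, $R_0$ has its original law and is still independent of $(U,Z)$. Its law is therefore a point mass. Thus $\omega_j$ and $\omega_c+tA_{jc}^2=1/R_0$ are both constant, contrary to assumption.

(b) If $\pi$ is consistent with $\G_0$, then $(A_\pi,\Omega_\pi)=(A,\Omega)$. Conversely, suppose that the mechanisms of $(A_\pi,\Omega_\pi)$ are independent, and let $j$ be the last node of $\pi$. Take $W=[p]$. For every $c$, the pair $(U,Z)$ is a function of the $\pi$-mechanism of $j$, and $R$ is a function of the other $\pi$-mechanisms. By (a), $j$ is a sink. The set $[p]\setminus\{j\}$ is ancestral, and induction shows that $\pi$ is consistent with $\G_0$.

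Finally, the law of $\Sigma$ determines which permutations have independent mechanisms. For any of them $A_\pi=A$, which determines $\G_0$. \qed

\subsection{A quantitative gap}\label{app:gap}

\begin{lemma}\label{lem:tilt}
Let $\tau\in[0,\kappa]$ be a random variable on any probability space. Let $\Var_\ell$ denote the variance after reweighting by $e^{\ell\tau/\kappa}$. Then $\Var_\ell(\tau)\le\sigma^4/(4\kappa^{10})$ for some $\ell\in\{0,\dots,L-1\}$.
\end{lemma}

\begin{proof}
Let $\mu(\lambda)$ and $v(\lambda)$ be the mean and variance of $\tau$ after reweighting by $e^{\lambda\tau}$. Then $\mu'=v$ and $0\le\mu\le\kappa$. For $\lambda\in[\ell/\kappa,(\ell+1)/\kappa]$, the law at $\lambda$ has density at least $1/e$ with respect to the law at $\ell/\kappa$. Hence $v(\lambda)\ge\Var_\ell(\tau)/e$, and
\[
\kappa\ge\int_0^{L/\kappa}v(\lambda)\,d\lambda\ge\frac1{e\kappa}\sum_{\ell=0}^{L-1}\Var_\ell(\tau).
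\]
So some term is at most $3\kappa^2/L\le\sigma^4/(4\kappa^{10})$.
\end{proof}

\begin{proposition}\label{prop:gap}
Assume Conditions~\ref{c1}--\ref{c4}, and let $W$ be ancestral. If $j$ is a sink of $W$, then $\Gamma^W_{jc}(\ell,F)=0$ for all $c$, $\ell$ and $F$. If $j\in W$ is not a sink, then $|\Gamma^W_{jc}(\ell,F)|\ge\gamma\beta^2$ for some $c$, $\ell$ and $F$.
\end{proposition}

\begin{proof}
Let $\PP_\ell$ be the law reweighted by $w_\ell$, and use the subscript $\ell$ for its moments. Then
\[
\Gamma^W_{jc}(\ell,F)=(\E w_\ell)^2\Cov_\ell(R,F),\qquad e^{-L}\le w_\ell\le1 .
\]
If $j$ is a sink, $R$ is independent of $(U,Z)$. This remains true under $\PP_\ell$, because $w_\ell$ is proportional to $e^{\ell R/\kappa}e^{\ell Z^2/(\kappa U)}$. The first claim follows.

Now let $j$ be a non-sink and use the notation of Lemma~\ref{lem:struct}(b). The weight is proportional to $e^{\ell Y/\kappa}e^{\ell\tau/\kappa}$. Under $\PP_\ell$, the variables $T$, $Y$ and $(a,\tau)$ therefore remain independent. The law of $T$ and the conditional law of $a$ given $\tau$ are unchanged. In particular $\Cov_\ell(R,F)=\Cov_\ell(R_0,F)$. We treat the two alternatives of Condition~\ref{c4} separately.

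\emph{Case 1: $\Var(\tau_j)\ge\sigma^2$.} Then $\Var_\ell(T)\ge\sigma^2$ for all $\ell$. Let $\PP^*_\ell$ be $\PP_\ell$ further reweighted by $Z^2$. Apply Lemma~\ref{lem:tilt} to $\PP_0^*$, and choose $\ell$ with $\sd^*_\ell(\tau)\le\sigma^2/(2\kappa^5)$. Put $\theta=\E^*_\ell\,\omega\le\kappa$. Then
\[
U-\theta Z^2=T+Z^2(\omega-\theta),\qquad \E_\ell[Z^2(\omega-\theta)]=0 .
\]
Consequently
\begin{equation}\label{eq:split}
\Cov_\ell(R,U)-\theta\Cov_\ell(R,Z^2)=\Cov_\ell(R_0,T)+\E_\ell[R_0Z^2(\omega-\theta)] .
\end{equation}
For fixed $(a,\tau)$, the derivative of $R_0$ with respect to $T$ is $Z^2/U^2$. It is at least $Z^2/\kappa^2$ on the convex hull of the support of $T$. Since $T$ is independent of $(a,\tau)$, \eqref{eq:mono} gives
\[
\Cov_\ell(R_0,T)=\E_\ell\Cov_\ell(R_0,T\mid a,\tau)\ge\frac{\sigma^2}{\kappa^2}\,\E_\ell Z^2 .
\]
The map $\tau\mapsto1/\tau$ is $\kappa^2$-Lipschitz on $[1/\kappa,\kappa]$, and $0<R_0\le\kappa$. Hence
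\[
\big|\E_\ell[R_0Z^2(\omega-\theta)]\big|\le\kappa\,\E_\ell[Z^2]\,\sd^*_\ell(\omega)\le\kappa^3\,\E_\ell[Z^2]\,\sd^*_\ell(\tau)\le\frac{\sigma^2}{2\kappa^2}\,\E_\ell Z^2 .
\]
By \eqref{eq:split}, one of $F=U$ and $F=Z^2$ satisfies $|\Cov_\ell(R,F)|\ge\sigma^2\E_\ell[Z^2]/(4\kappa^3)$. Finally,
\[
(\E w_\ell)^2\,\E_\ell Z^2=\E[w_\ell]\,\E[w_\ell Z^2]\ge e^{-2L}\beta^2/\kappa^2 .
\]
Therefore $|\Gamma^W_{jc}(\ell,F)|\ge e^{-2L}\sigma^2\beta^2/(4\kappa^5)\ge\gamma\beta^2$.

\emph{Case 2: $\Var(a^2\mid\tau)\ge\sigma^2$.} Take $F=Z^2/U=a^2\tau^2/(T+a^2\tau)$. For fixed $(\tau,T)$, its derivative with respect to $a^2$ is $\tau^2T/U^2\ge\kappa^{-5}$. By \eqref{eq:mono}, for every $\ell$,
\[
\Var_\ell(F)\ge\E_\ell\Var_\ell(F\mid\tau,T)\ge\sigma^2/\kappa^{10}.
\]
Apply Lemma~\ref{lem:tilt} to $\PP$, and choose $\ell$ with $\sd_\ell(\tau)\le\sigma^2/(2\kappa^5)\le\sd_\ell(F)/2$. Since $R_0=\tau-F$,
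\[
\Cov_\ell(R,F)=\Cov_\ell(\tau,F)-\Var_\ell(F)\le-\tfrac12\Var_\ell(F)\le-\frac{\sigma^2}{2\kappa^{10}} .
\]
As $\beta\le1$, this gives $|\Gamma^W_{jc}(\ell,F)|\ge\gamma\beta^2$.
\end{proof}

\subsection{Random events}\label{app:ev}

Let $\mathcal C$ be the compact convex set of symmetric $2\times2$ matrices with eigenvalues in $[1/\kappa,2\kappa]$. Through \eqref{eq:block}, regard
\[
Z^2,\qquad w_\ell,\qquad w_\ell R,\qquad w_\ell F,\qquad w_\ell RF
\]
as functions on $\mathcal C$. They form a family $\mathcal F$ of $8L+1$ smooth functions. On $\mathcal C$ we have $1/(2\kappa)\le U,H\le\kappa$ and $w_\ell\le1$. So there is an $M\ge1$, polynomial in $\kappa$ and $L$, such that every $f\in\mathcal F$ is bounded by $M$ and is $M$-Lipschitz in the Frobenius norm. Set
\begin{equation}\label{eq:tuning}
\eta=\frac{\gamma\beta^2}{10M},\qquad \xi=\frac{\eta}{20MD\kappa^2},\qquad s=\Big\lceil2D\kappa^2\log\frac{8\kappa M}{\eta}\Big\rceil .
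\end{equation}
In Appendices~\ref{app:ev} and~\ref{app:main}, $C'$ denotes a constant that depends only on $\kappa$ and $\sigma$ and may change from line to line. Thus $s\le C'D\log(2/\beta)$.

\subsubsection{Random event $\Ev_1$}

Let $W_0=[p]$, and obtain $W_{t+1}$ from $W_t$ by deleting all its sinks. These sets are ancestral and deterministic, and at most $p$ of them are nonempty. Let $\Ev_1$ be the event that
\[
\Big|\frac1K\sum_kf\big(\Psi^{(k)}_{B|W_t\setminus B}\big)-\E f\big(\Psi_{B|W_t\setminus B}\big)\Big|\le\frac\eta2
\]
for all $t$, all ordered pairs $B$ in $W_t$ and all $f\in\mathcal F$. By Hoeffding's inequality,
\[
\PP(\Ev_1^c)\le2p^3(8L+1)\exp\{-K\eta^2/(8M^2)\} .
\]
This is at most $\delta/2$ under the first inequality in \eqref{eq:main}, if $C$ is large enough.

\subsubsection{Random event $\Ev_2$}

Let $\|\cdot\|_1$ be the sum of the absolute values of the entries. Let $\Ev_2$ be the event that
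\[
\frac1K\sum_k\big\|\hat\Psi^{(k)}_{B|S}-\Psi^{(k)}_{B|S}\big\|_1\le\xi
\]
for all disjoint $B,S\subseteq[p]$ with $|B|=2$ and $|S|\le s$. For large $C$, \eqref{eq:main} gives $m\ge2s$.

Condition on the parameters of all environments, fix $B$ and $S$, and put $\nu=m-|S|\ge m/2$. The matrices $\nu\hat\Psi^{(k)}_{B|S}$ are independent and Wishart, with $\nu$ degrees of freedom and scale matrices $\Psi^{(k)}_{B|S}$. Fix one of the three distinct entries and a sign vector $(\varsigma_k)\in\{\pm1\}^K$. That entry of
\[
\frac1K\sum_k\varsigma_k\big(\hat\Psi^{(k)}_{B|S}-\Psi^{(k)}_{B|S}\big)
\]
is distributed as an average of $K\nu$ independent centered variables with sub-exponential norm $O(\kappa)$. Since $\xi\le\kappa$, Bernstein's inequality shows that it exceeds $\xi/4$ with probability at most $\exp(-c_2Km\xi^2/\kappa^2)$. Here $c_2>0$ is an absolute constant.

Maximizing over the signs gives the average of the absolute values. There are at most $p^{s+2}$ pairs $(B,S)$, so
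\[
\PP(\Ev_2^c)\le3\cdot2^Kp^{s+2}\exp(-c_2Km\xi^2/\kappa^2).
\]
This is at most $\delta/2$ as soon as
\[
m\ge C'D^2\beta^{-4}\Big(1+\frac{s\log(p/\delta)}K\Big).
\]
We have $K\ge\beta^{-4}\log(p/\delta)$ and $D\le2\kappa^4\beta^{-4}$. Hence the bracket is at most $1+s\beta^4\le C'\log(2/\beta)$. So $\PP(\Ev_2^c)\le\delta/2$ under \eqref{eq:main}, if $C$ is large enough.

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ind}}\label{app:main}

The next lemma adapts the analysis of forward regression by Das and Kempe \cite{DK} to a criterion pooled over environments.

\begin{lemma}\label{lem:greedy}
On $\Ev_2$, for every ancestral $W$ and every two-element set $B\subseteq W$, Step~1 of Algorithm~\ref{alg} gives
\[
\frac1K\sum_k\big\|\tilde\Psi^{(k)}_B-\Psi^{(k)}_{B|W\setminus B}\big\|_F\le\frac\eta{2M}.
\]
\end{lemma}

\begin{proof}
For $S\subseteq W\setminus B$ define the excess
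\[
\Phi(S)=\frac1K\sum_k\tr\big(\Psi^{(k)}_{B|S}-\Psi^{(k)}_{B|W\setminus B}\big).
\]
It is nonnegative and nonincreasing in $S$, and $\Phi(\emptyset)\le2\kappa$. Let $J$ be the set of nodes of $W\setminus B$ that lie in the Markov blanket of an element of $B$. Then $|J|\le2D$. By \eqref{eq:ThetaW}, the regression of $X_B$ on $X_{W\setminus B}$ involves only $X_J$ in every environment. Hence $\Phi(S\cup J)=0$.

Fix an environment and a node $j\in B$. Conditionally on $X_S$, let $Q$ be the covariance matrix of $X_{J\setminus S}$, and let $g$ be the vector of its covariances with $X_j$. Adding all of $J\setminus S$ to $S$ lowers the conditional variance of $X_j$ by $g^TQ^{-1}g\le\kappa\|g\|_2^2$. Adding a single node $i$ lowers it by $g_i^2/Q_{ii}\ge g_i^2/\kappa$. Summing over $j$ and averaging over environments gives
\[
\sum_{i\in J\setminus S}\big[\Phi(S)-\Phi(S\cup\{i\})\big]\ge\Phi(S)/\kappa^2 .
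\]
So the best node lowers $\Phi$ by at least $\Phi(S)/(2D\kappa^2)$. On $\Ev_2$ the selected node is within $2\xi$ of the best. The set $S$ at the end of Step~1 therefore satisfies
\[
\Phi(S)\le2\kappa e^{-s/(2D\kappa^2)}+4D\kappa^2\xi\le\frac\eta{4M}+4D\kappa^2\xi .
\]
This also holds if the candidates were exhausted, since then $\Phi(S)=0$.

The matrix $\Psi^{(k)}_{B|S}-\Psi^{(k)}_{B|W\setminus B}$ is positive semidefinite, so its Frobenius norm is at most its trace. Clipping eigenvalues is the Frobenius projection onto the convex set $\mathcal C$, which contains $\Psi^{(k)}_{B|W\setminus B}$. Clipping therefore cannot increase the error. The average error is thus at most $\Phi(S)+\xi\le\eta/(4M)+5D\kappa^2\xi=\eta/(2M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work on $\Ev_1\cap\Ev_2$, which has probability at least $1-\delta$. Suppose that a round of the algorithm starts with $W=W_t$, as the first round does.

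By Lemma~\ref{lem:greedy}, the Lipschitz property and $\Ev_1$, every average computed in Steps~2 and~3 is within $\eta$ of the corresponding expectation. All these averages and expectations are bounded by $M$. Hence
\[
|\hat\Gamma^W_{jc}(\ell,F)-\Gamma^W_{jc}(\ell,F)|\le4M\eta<\gamma\beta^2/2 .
\]
By Proposition~\ref{prop:gap}, the declared sinks are exactly the sinks of $W_t$. The next round therefore starts with $W_{t+1}$.

Let $j$ be a sink of $W_t$. All its parents lie in $W_t$. By Lemma~\ref{lem:struct}(a), $\E Z^2=\E[A_{cj}^2\tau_j^2]$. This is at least $\beta^2/\kappa^2$ if $c$ is a parent of $j$, and it is zero otherwise. Since $\eta<\beta^2/(2\kappa^2)$, Step~3 adds exactly the edges into $j$. By induction on $t$, we obtain $\hat\G=\G_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ind}]
On the event $\hat\G=\G_0$, the estimator coincides with least squares on the true parent sets. It suffices to analyze the latter. Condition on the parameters, let $P$ be the parent set of $j$, and put $\nu=m-|P|+1$. For $i\in P$, the error $\hat A^{(k)}_{ij}-A^{(k)}_{ij}$ is distributed as
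\[
\big(\omega^{(k)}_j/\Psi^{(k)}_{\{i\}|P\setminus\{i\}}\big)^{1/2}\,\zeta/\chi_\nu ,
\]
where $\zeta$ is standard normal and independent of the chi variable $\chi_\nu$. The prefactor is at most $\kappa$.

The mean squared error is thus at most $\kappa^2/(\nu-2)\le2\kappa^2/m$, and Markov's inequality gives (a). The error has modulus at least $b/2$ with probability at most $e^{-\nu/16}+2e^{-\nu b^2/(16\kappa^2)}$. A union bound over at most $p^2K$ coefficients gives (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}\label{app:low}

Given the covariance matrices, the samples carry no further information. So we may assume that only the $\Sigma^{(k)}$ are observed.

(a) Split the nodes into $\lfloor p/2\rfloor$ known pairs. A leftover node is isolated and has noise variance one. Each pair carries one edge, and the directions are chosen independently and uniformly.

Put $b=2\beta$ and $f(x)=2\sin^2(\pi(x-1))\mathbf 1\{1\le x\le2\}$. For an edge $u\to v$, draw $\tau_u$ and $\tau_v$ independently from $f$, and set $A_{uv}=b/\tau_v$. The precision matrix of the pair has off-diagonal entry $-b$ and diagonal entries $\tau_u+b^2/\tau_v$ and $\tau_v$. Its eigenvalues lie in $[2/3,3]$. Moreover, $A_{uv}\ge\beta$ and $\Var(\tau_u)=1/12-1/(2\pi^2)>1/36$. Thus Conditions~\ref{c1}--\ref{c4} hold.

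Under the two directions, the diagonal $(x,y)$ of this matrix has densities
\[
g_1(x,y)=f(x-b^2/y)f(y),\qquad g_2(x,y)=f(x)f(y-b^2/x).
\]
The function $\sqrt f$ is absolutely continuous on $\mathbb R$, and its derivative has $L^2$-norm $\pi$. Hence $\|\sqrt{f(\cdot-t)}-\sqrt f\|_2\le\pi|t|$. It follows that each $\sqrt{g_i}$ is within $\pi b^2$ of $\sqrt{f(x)f(y)}$ in $L^2$. Therefore
\[
\rho:=\int\sqrt{g_1g_2}\ge1-2\pi^2b^4=1-32\pi^2\beta^4\ge\exp(-64\pi^2\beta^4),
\]
where the last step uses $32\pi^2\beta^4\le1/2$.

We apply Le Cam's inequality $\int\min(g,g')\ge\frac12(\int\sqrt{gg'})^2$ \cite[Lemma~2.3]{Tsy} to the $K$-fold products. The Bayes error for the direction of one pair is then at least
\[
\tfrac14\rho^{2K}\ge\tfrac14\exp(-128\pi^2K\beta^4)\ge\frac1{4\sqrt p}.
\]
The pairs are independent, so the posterior factorizes. The average probability of orienting all pairs correctly is thus at most
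\[
\big(1-1/(4\sqrt p)\big)^{\lfloor p/2\rfloor}\le\exp(-\sqrt p/12).
\]
Some choice of directions does no better than this average.

(b) Take Example~\ref{ex:MY} with $N=1/(2\sigma^2)$, and let $P_0$ be the resulting law of $\Theta$. Let $P_1$ be the law for the graph $1\to2$ when $\tau_1$ and $\tau_2$ in \eqref{eq:MY} are each conditioned to lie in $[1/2,2]$. Let $P_2$ be obtained from $P_1$ by exchanging the nodes.

The functions $te^{-t}$ and $te^{-t-1/t}$ are integrable and unimodal on $(0,\infty)$. Their modes are $1$ and $(1+\sqrt5)/2$, and both lie inside $(1/2,2)$. By Laplace's method, there is a $c_3>0$ such that, for large $N$, the conditioning removes mass at most $e^{-c_3N}$. Before conditioning, $\tau_1$ is gamma distributed with variance $(N+1)/N^2$. For large $N$ its variance after conditioning is at least $1/(2N)=\sigma^2$.

Under $P_1$ the mechanisms are independent. Also $A_{12}\ge1/2$, $\Sigma_{11}\le2$, $\Sigma_{22}\le10$ and $\tr\Theta\le4.5$. So $P_1$, and likewise $P_2$, satisfies Conditions~\ref{c1}--\ref{c4}.

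The law $P_0$ is symmetric in the two nodes. Hence both $P_1$ and $P_2$ are within total variation distance $e^{-c_3N}$ of it. Their $K$-fold products are then within $2Ke^{-c_3N}$ of each other, so one of the two error probabilities is at least $1/2-Ke^{-c_3N}$. The claim follows with $c_0=c_3/4$ and $\sigma_0$ small enough. \qed

\subsection{Proofs of Corollary~\ref{cor:int} and Theorem~\ref{thm:lab}}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
The mechanisms are independent by construction. Each edge keeps its baseline weight with probability at least $1-q$, which gives Condition~\ref{c3}.

In the first case, two independent copies of $\tau_j$ differ by at least $b$ with probability at least $2q(1-q)$. Hence $\Var(\tau_j)\ge q(1-q)b^2\ge\sigma^2$. In the second case, $\omega_c$ is constant and $\Var(A_{jc}^2)\ge q(1-q)b^4$. Condition~\ref{c4} holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lab}]
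Let $x$ and $y$ be two samples, with covariance matrices $\Sigma$ and $\Sigma'$. If they share an environment, then $\Sigma'=\Sigma$. Otherwise $\Sigma'$ is an independent copy of $\Sigma$. With $\psi(v)=(1+v)^{-1/2}$,
\begin{equation}\label{eq:cm}
\E[d(x,y)\mid\Sigma,\Sigma']=\sum_j\big[\psi(2\Sigma_{jj})+\psi(2\Sigma'_{jj})-2\psi(\Sigma_{jj})\psi(\Sigma'_{jj})\big].
\end{equation}
The mean of $d$ for different environments therefore exceeds its mean for a shared environment by
\[
\Delta=2\sum_j\Var\psi(\Sigma_{jj})\ge\frac h{2(1+\kappa)^3}.
\]
The inequality follows from \eqref{eq:mono} applied to $-\psi$.

We now bound the fluctuations of $d$. The function $d$ is $2\sqrt{2p}$-Lipschitz in $(x,y)$. Given the parameters, $(x,y)$ is Gaussian with covariance matrix at most $\kappa I$. Gaussian concentration shows that $d$ deviates from \eqref{eq:cm} by more than $t$ with probability at most $2\exp\{-t^2/(16\kappa p)\}$.

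Next, change one mechanism within its support. By independence and continuity, the almost sure bounds on $\Sigma$ hold on the whole product of the supports. By \eqref{eq:ThetaW}, the change in $\Theta$ has rank at most two, and so does the change in $\Sigma$. The latter has operator norm at most $\kappa$, hence nuclear norm at most $2\kappa$. So the diagonal of $\Sigma$ moves by at most $2\kappa$ in $\ell_1$-norm.

Each summand of \eqref{eq:cm} is $2$-Lipschitz in each of its two arguments, so \eqref{eq:cm} changes by at most $8\kappa$. It depends on at most $2p$ independent mechanisms. By McDiarmid's inequality, it deviates from its mean by more than $t$ with probability at most $2\exp\{-t^2/(64\kappa^2p)\}$.

Take $t=\Delta/16$ and a union bound over all pairs. With probability at least $1-2n^2\exp(-c_1h^2/p)$, every value of $d$ is within $\Delta/8$ of its mean. The values then form two nonempty groups, each of diameter at most $\Delta/4$, separated by at least $3\Delta/4$. The largest gap is the one between these groups.
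\end{proof}

\end{document}
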